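# Context-free languages without infinite regular subsets

Claude

*Autonomous unpublished manuscript*

## Abstract

We study context-free languages that have no infinite regular subset. We show that such a language can contain almost every word: there is an unambiguous example over two letters whose density tends to 1. This answers Yamakami's question whether inverse polynomial density is possible. We also obtain an unambiguous context-free language without infinite regular subsets that is neither quasi-rational nor a generator.

## 1 Introduction

A language satisfies the *IRS condition* when it has no infinite regular subset. Infinite IRS languages are also called *REG-immune*. The condition was introduced by Greibach [7], and it is undecidable for context-free grammars, cf. [1].

The familiar context-free IRS languages, such as $\{a^nb^n : n\ge 0\}$ or the marked palindromes, contain an exponentially small fraction of the words of each length. Yamakami [8] called a language *p-dense* if it contains at least an inverse polynomial fraction of the words of each large length. He found a p-dense REG-immune language that is context-free with advice. He asked whether there is a context-free one, and whether it can be chosen outside the class REG/n of regular languages with advice. We answer both questions affirmatively by a deterministic language. Our main result is that for an unambiguous language the fraction can even tend to 1. For deterministic languages it must tend to 0.

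Greibach [7] conjectured that every context-free IRS language is quasi-rational or a generator, and Frougny [6] proved this for very simple languages. We show that it fails for unambiguous languages. The idea of obtaining a non-generator by admitting some ill-formed words is due to Boasson [3, 4]. We believe that the language of [3] already refutes the unrestricted conjecture, but we have not been able to check the full text. We therefore claim only the unambiguous case, for which we know of no earlier counterexample.

## 2 Languages and grammars

Throughout, $\Sigma=\{a,b\}$. We write $\varepsilon$ for the empty word, $w^R$ for the reversal of $w$, and $|w|_a$ for the number of letters $a$ in $w$. The *density* of $L\subseteq\Sigma^*$ at length $n$ is $d_n(L)=|L\cap\Sigma^n|/2^n$. A language is in REG/n if a finite automaton accepts it when a parallel track carries an advice word that depends only on the length of the input.

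A nonterminal is *useful* if it occurs in a derivation of a terminal word from the start symbol. A nonterminal $A$ is *expansive* if it derives a word with two occurrences of $A$. A context-free language is *quasi-rational* if it has a grammar with no expansive nonterminal. It is a *generator* if every context-free language is its image under a rational transduction. For these notions, see [2].

**Fact 1** *Suppose that for all words $x,z$ and $t\ne\varepsilon$, only finitely many of the words $xt^mz$ belong to $L$. Then $L$ is IRS.*

**Fact 2** *Let $G$ be a grammar and let $\tau$ be realized by a finite transducer. Suppose that every grammar for $\tau(L(G))$ has a useful expansive nonterminal generating a nonempty word. Then $G$ has derivations $A\Rightarrow^* v_0Av_1Av_2$ and $A\Rightarrow^* t$, where $v_0,v_1,v_2,t$ are terminal words, and the transducer has states $\sigma,\sigma'$ and paths*

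$$\text{initial}\xrightarrow{x}\sigma,\quad \sigma\xrightarrow{v_0}\sigma,\quad \sigma\xrightarrow{t}\sigma',\quad \sigma'\xrightarrow{v_1}\sigma,\quad \sigma'\xrightarrow{v_2}\sigma',\quad \sigma'\xrightarrow{z}\text{final}$$

*reading the indicated inputs, for some $x,z$, such that the path reading $t$ has nonempty output.*

**Fact 3** *If $L\subseteq\Sigma^*$ is a deterministic context-free IRS language, then $\sum_n d_n(L)<\infty$.*

Fact 1 follows from the pumping lemma for regular languages. Fact 2 is read off from the usual grammar for $\tau(L(G))$, whose nonterminals are triples $(\sigma,A,\sigma')$. In that grammar the outputs on single letters and on $\varepsilon$ are generated by right-linear productions, which add no expansive nonterminal. Fact 3 only serves to delimit our results, and its proof is deferred to the Appendix.

## 3 A pushdown automaton without cycles

In this section we introduce the language on which the density results rest. Let $K$ be generated by

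$$S\to aSSa\mid aSSb\mid b.$$

This is the Łukasiewicz code of binary trees, except that every inner vertex is closed by one arbitrary letter.

A *stack* is a word over $\{0,1\}$, with its top on the right. Consider the moves

$$\gamma0\xrightarrow{a}\gamma100,\qquad \gamma0\xrightarrow{b}\gamma,\qquad \gamma1\xrightarrow{a}\gamma,\qquad\gamma1\xrightarrow{b}\gamma .$$

Then $K$ consists of the words leading from the stack $0$ to the empty stack. In particular, $K$ is a prefix code and its grammar is unambiguous.

Let $P$ be the set of words with no prefix in $K$. Every word has a unique factorization $w=k_1\cdots k_jp$ with $k_i\in K$ and $p\in P$. If $p$ leads from $0$ to $\gamma$, we define the *height* of $w$ by $h(w)=j+|\gamma|$. Thus $h(\varepsilon)=1$, and appending a letter changes the height by $2$, $1$ or $-1$.

**Proposition 4** *For all words $x,z$ and $t\ne\varepsilon$, we have $h(xt^mz)\to\infty$ as $m\to\infty$.*

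**Proof.** Append the symbol $2$ to each stack, and order the resulting words lexicographically, with $0<1<2$. Every move is then strictly increasing. Hence distinct prefixes of $xt^\omega$ have distinct pairs $(j,\gamma)$. Only finitely many pairs have a given height, so $h(xt^m)\to\infty$. Finally, $h(xt^mz)\ge h(xt^m)-|z|$. (END OF PROOF.)

**Corollary 5** *The language $K'=K\cup K\Sigma\cup K\Sigma^2$ is deterministic context-free and IRS. It satisfies $d_n(K')=\Theta(n^{-3/2})$ and is not in REG/n.*

**Proof.** Determinism is clear. The words of $K'$ have height at most $6$, so $K'$ is IRS by Proposition 4 and Fact 1.

A tree with $i$ inner vertices gives $2^i$ words of $K$, each of length $3i+1$. Hence $d_n(K')=C_i/(2\cdot4^i)$ for $3i+1\le n\le 3i+3$, where $C_i=\Theta(4^ii^{-3/2})$ is the Catalan number.

For $0\le r\le N$, choose $k_r,k'_r\in K$ of lengths $3(N-r)+1$ and $6(N-r)+1$. Put $x_r=ak_ra^{3r}$ and $z_r=k'_rb^{6r+1}$. The lengths of $x_r$ and $z_r$ do not depend on $r$. The word $x_r$ leads to a stack of length $6r+2$ with top $0$, so $x_rz_s\in K'$ iff $r=s$. An automaton with advice therefore needs more than $N$ states, for every $N$. (END OF PROOF.)

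We next refine the factorization of a word, in the manner of the classical decomposition of a walk at its minimum. Let

$$U=\{a\}\cup aK,\qquad E=\{\varepsilon\}\cup aKK.$$

**Proposition 6** *Every word has a unique factorization*

$$w=k_1\cdots k_j\,u_1\cdots u_l\,e\qquad(k_i\in K,\ u_i\in U,\ e\in E).\tag{1}$$

*Appending a letter to $w$ changes the list $k_1,\dots,k_j,u_1,\dots,u_l$ only by adding a member at the end, or by altering or deleting its last member.*

**Proof.** A nonempty word is in $P$ iff it begins with $a$ and has no prefix in $aKK\Sigma$. So $P$ is the disjoint union of $\{\varepsilon\}$, $aP$, $aKP$ and $aKK$. By induction on length, $P=U^*E$ with unique factorization.

If $e=\varepsilon$ and we append $a$, then $a$ is added to the list. In all other cases, $e$ and the new letter form a word $k\in K$. If $l=0$, then $k$ is added to the list. If $u_l=a$, then $u_l$ becomes $ak$. If $u_l\in aK$, then $u_l$ is deleted and $u_lk$ is the new $e$. (END OF PROOF.)

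We call the $k_i$ and $u_i$ the *blocks* of $w$, and we attach two label words to them. The word $\lambda(w)\in\Sigma^j$ lists the first letters of $k_1,\dots,k_j$. The $i$th letter of $\mu(w)\in\Sigma^l$ is $a$ if $u_i=a$, and $b$ otherwise.

A block $a$ turns the top symbol $0$ into $100$, a block $u_i\in aK$ turns it into $10$, and a nonempty $e$ turns it into $1$. Hence the final stack contains at least $|\mu(w)|_a$ symbols $0$, and

$$h(w)=j+l+|\mu(w)|_a+1.\tag{2}$$

## 4 Density one

For a typical word of length $n$, both $j$ and $l$ are of order $n^{1/2}$, and the heights of the label words are of order $n^{1/4}$. For the words $xt^mz$, one of $j$ and $l$ stays bounded. This suggests the following definition. With $j,l$ as in (1), let $L$ consist of all words $w$ such that

$$h(\lambda(w))\le 3l\le 3j\qquad\text{or}\qquad h(\mu(w)^R)\le 3j+1\le 3l.\tag{3}$$

**Proposition 7** *$L$ is an unambiguous context-free language.*

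**Proof.** First consider $M=\{v\#^r : v\in\Sigma^*,\ h(v)\le r\le3|v|\}$, where $\#$ is a new letter. For a fixed $v$, let $v_i$ be its prefix of length $i$, and put

$$f(i)=h(v_i)+3(|v|-i).$$

Then $f(0)=3|v|+1$ and $f(|v|)=h(v)$, and each difference $f(i-1)-f(i)$ is $1$, $2$ or $4$. So $v\#^r\in M$ iff $r=f(i)+c$ for some $i\ge1$ and $0\le c<f(i-1)-f(i)$. The pair $(i,c)$ is then unique.

A pushdown automaton for $M$ simulates the moves of Section 3. It keeps one extra symbol for each finished word of $K$, so that its stack has length $h(v_i)$. At a guessed position $i$ it chooses $c$, whose range it knows from the last step, and pushes $c$ symbols. It then pushes three symbols for each remaining letter of $v$, pops one for each $\#$, and accepts by empty stack. Every word of $M$ has exactly one accepting computation.

By changing the number of symbols popped, and by reversal, we see that

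$$M_1=\{v\#^l : v\#^{3l}\in M\},\qquad M_2=\{\#^jv : v^R\#^{3j+1}\in M\}$$

are also unambiguous. In $M_1$, substitute $aKK\Sigma$, $\{b\}$ and $U$ for $a$, $b$ and $\#$, respectively. In $M_2$, substitute $\{a\}$, $aK$ and $K$. Multiplying by $E$ on the right, we obtain the two languages defined by the alternatives of (3). The resulting grammars are unambiguous by the uniqueness of (1). The two languages are disjoint, since one requires $l\le j$ and the other $j<l$. (END OF PROOF.)

**Proposition 8** *$L$ is IRS.*

**Proof.** Fix $x,z$ and $t\ne\varepsilon$, and let $w_m=xt^mz$. We cut the infinite word $xt^\omega$ into blocks. If the remaining infinite word has a prefix in $K$, we remove that prefix. Otherwise it begins with $a$ and has no prefix in $aKK$. It is then uniquely of the form $u\eta$, where $u\in U$ and $\eta$ has no prefix in $K$, and we remove $u$.

Each block is determined by the remaining suffix, and $xt^\omega$ has only finitely many suffixes. So the sequence of blocks is ultimately periodic. Either all steps are of the first kind, or all steps from some point on are of the second kind.

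The word $w_m$ is an initial product of these blocks followed by a word of bounded length. By Proposition 6, its list of blocks differs from an initial part of the sequence only in boundedly many final members. Thus there are fixed words $x'$ and $t'\ne\varepsilon$, numbers $r_m\to\infty$, and words $z_m$ of bounded length, such that for large $m$ one of the following holds:

i) $l$ is bounded and $\lambda(w_m)=x't'^{\,r_m}z_m$;

ii) $j$ is bounded and $\mu(w_m)=x't'^{\,r_m}z_m$.

We apply Proposition 4 for each of the finitely many values of $z_m$. In case i), both $j$ and $h(\lambda(w_m))$ tend to infinity. In case ii), both $l$ and $h(\mu(w_m)^R)$ do. Either way, both alternatives of (3) fail for large $m$, and Fact 1 applies. (END OF PROOF.)

To compute the density we need three estimates.

**Proposition 9** *Let $w$ be uniformly distributed in $\Sigma^n$.*

i) *For every word $v$, both $\Pr[\lambda(w)=v]$ and $\Pr[\mu(w)=v]$ are at most $2^{-|v|}$.*

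ii) *If $N\ge n$ and $N,s\ge1$, then $\Pr[h(w)>17s]\le2\exp(-s^2/2N)+9\exp(-s)$.*

iii) *$\Pr[\min\{j,l\}\le s]=O(s/\sqrt n)$, uniformly for $1\le s\le n/2$.*

**Proof.** If $\lambda(w)=v$, delete the first letter of every $k_i$. Since $K$ is a prefix code, $w$ can be recovered from $v$ and the remaining $n-|v|$ letters. If $\mu(w)=v$, delete the first letter of every $u_i$. The result lies in $K^*E$, and its factorization (1), together with $v$, determines $w$. Hence, for $|v|\le n$,

$$\Pr[\mu(w)=v]\le2^{-|v|}\,d_{n-|v|}(K^*E).\tag{4}$$

This proves i).

For the other claims, regard $w$ as a prefix of an infinite random word. Run the automaton on it, restarting from the stack $0$ whenever the stack becomes empty. Call a letter *active* if it is read with $0$ on top. Every other letter removes a $1$ written by an active letter, so at least half of the letters of any prefix are active. Whether a letter is active depends only on the earlier letters. So the active letters are independent and uniform.

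Let $W_i$ be the number of $a$'s minus the number of $b$'s among the first $i$ active letters. This is a simple random walk. After $i$ active letters and $j'$ restarts, the stack contains $1+j'+W_i$ symbols $0$. In particular, the walk is at $-j'$ when the $j'$th restart occurs.

To show ii), note that the maximal form of Hoeffding's inequality gives $\max_{i\le N}|W_i|\le s$, except with probability $2\exp(-s^2/2N)$. When this bound holds, $j\le s$ and $|\mu(w)|_a\le1+2s\le3s$, so $h(w)\le l+5s$ by (2). If moreover $h(w)>17s$, then $l>12s$ and $|\mu(w)|_a<l/4$. By i) and Hoeffding's inequality, this last event has probability at most

$$\sum_{l>12s}\exp(-l/8)\le9\exp(-s).$$

To show iii), suppose first that $j\le s$. The number of symbols $0$ is never negative, so $W_i\ge-s-1$ for all $i\le n/2$. By the reflection principle this has probability $O(s/\sqrt n)$.

Next, (4) gives $\Pr[l=i]\le d_{n-i}(K^*E)$. Deleting the displayed $a$ maps $K^*aKK$ injectively into $K^*$. It therefore suffices to prove that $d_n(K^*)=O(n^{-1/2})$. The series $\kappa(z)=\sum_n d_n(K)z^n$ satisfies $\kappa=z/2+z^2\kappa^2/2$, whence

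$$\kappa(z)=\frac{1-\sqrt{1-z^3}}{z^2},\qquad \sum_n d_n(K^*)z^n=\frac1{1-\kappa(z)}.$$

The coefficients of $\kappa$ are nonnegative with sum $1$, and the coefficient of $z$ is positive. So on the closed unit disc, $\kappa(z)=1$ only for $z=1$. Hence the only singularities of the algebraic function $1/(1-\kappa)$ on this disc are the cube roots of unity. The function is $O(|1-z|^{-1/2})$ near $1$ and bounded near the other two. By the transfer theorem of singularity analysis [5, Chapter VI], an algebraic function that is analytic in the open unit disc and is $O(|\zeta-z|^{-1/2})$ at each singularity $\zeta$ on its boundary has coefficients $O(n^{-1/2})$. (END OF PROOF.)

**Theorem 10** *There is an unambiguous context-free language $L\subseteq\{a,b\}^*$ with no infinite regular subset such that $d_n(L)\to1$. More precisely,*

$$1-d_n(L)=O\big(n^{-1/4}(\log n)^{3/2}\big).$$

**Proof.** By Propositions 7 and 8, only the estimate remains. For large $n$, put

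$$N=\lceil17\sqrt n\log n\rceil,\qquad s=17\sqrt N\log n,\qquad \delta=\exp(-(\log n)^2/2).$$

By Proposition 9 ii) and (2), we have $j,l\le N$ except with probability $O(\delta)$. Again by ii), for each $i\le N$ the words $v\in\Sigma^i$ with $h(v)>s$ form a fraction $O(\delta)$ of $\Sigma^i$. The same is true of their reversals. Summing i) over these words, we obtain $h(\lambda(w))\le s$ and $h(\mu(w)^R)\le s$, except with probability $O(N\delta)$.

By iii), we have $j,l>s$ except with probability $O(s/\sqrt n)$. When all these inequalities hold, $w$ satisfies the first alternative of (3) if $l\le j$, and the second if $j<l$. Since $s=O(n^{1/4}(\log n)^{3/2})$, the estimate follows. (END OF PROOF.)

## 5 An unambiguous non-generator

We turn to Greibach's conjecture. The *weight* of a word is $\|w\|=|w|_a-|w|_b$. A *Dyck word* has weight $0$ and no prefix of negative weight. As usual it represents an ordered forest, and it is *prime* if it represents a single tree. Let $T$ be generated by

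$$T\to ab\mid aTb\mid aTTb,$$

and put $F=\{\varepsilon\}\cup T\cup TT$, $X=aF$ and $Y=Fb$. We call a word *legal* if it has no factor in $TTT$.

A shortest product of three adjacent sibling trees in a forest lies in $TTT$. So the legal Dyck words are exactly those of $F$. Every word has a unique factorization

$$f_0\,b\,f_1\cdots b\,f_j\,a\,f_{j+1}\cdots a\,f_{j+k}\tag{5}$$

with Dyck words $f_i$, and each of its Dyck factors lies in some $f_i$. Hence the set of legal words is $Y^*FX^*$.

If $u\ne\varepsilon$ has weight $0$, then some conjugate of $u$ is a Dyck word, and the cube of that conjugate is not in $F$. Thus

$$u\ne\varepsilon\text{ and }\|u\|=0\quad\text{imply that $u^4$ is not legal.}\tag{6}$$

For a word $w$, write $w=ps=s'q$, where $s$ is the longest legal suffix and $s'$ is the longest legal prefix of $w$. Define

$$\alpha(w)=\|s\|-|p|,\qquad\beta(w)=-\|s'\|-|q|.$$

If $x\in X$, then the longest legal suffix of $wx$ is $sx$, so $\alpha(wx)=\alpha(w)+1$. Likewise, $\beta(yw)=\beta(w)+1$ for $y\in Y$. Our language is

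$$J=\{w_1ew_2 : e\in aTTTb,\ \ 1\le\alpha(w_1)\le\beta(w_2)\le2\alpha(w_1)\}.$$

Decomposing $w_1=ps$ and $w_2=s'q$ as above, we write each word of $J$ as

$$w=ps\,e\,s'q,\qquad |p|<\|s\|,\quad |q|<-\|s'\|.\tag{7}$$

**Proposition 11** *$J$ has an unambiguous grammar whose only expansive nonterminal is $T$.*

**Proof.** Let $s$ be legal, with factorization (5). Then $bs$ is legal, and $as$ fails to be legal iff $j\ge1$ and $f_1\in TT$. Consequently, the words with $\alpha=0$ are generated from $A$ by

$$\begin{aligned}
A&\to C\mid D,\qquad C\to YCX\mid F,\\
D&\to aDX\mid bDX\mid aYTTXX\mid aYTTbCXXX,
\end{aligned}$$

where $F,X,Y$ have their evident productions. Here $C$ covers the case $p=\varepsilon$, and $D$ covers the case $p\ne\varepsilon$. For the same reason, the words with $\alpha=i\ge0$ are those derived from $AX^i$. Each has only one derivation tree, since it determines $p$, $s$ and the factorization (5) of $s$.

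Reversing the productions and interchanging $a$ and $b$, we obtain a nonterminal $Z$ such that $Y^iZ$ derives, unambiguously, the words with $\beta=i$. Then $J$ is generated by $J\to ABZ$ together with

$$B\to XBYY\mid XB'Y\mid XaTTTbYY,\qquad B'\to XB'Y\mid aTTTb.$$

Only $T$ is expansive, and the derivation tree is determined by the triple $(w_1,e,w_2)$.

It remains to show that this triple is unique. Two prime Dyck factors are nested or disjoint, and every prime properly inside a word of $aTTTb$ is in $T$. So a word with two triples has the form $w_1\,e\,v\,e'\,w_2$, with $e,e'\in aTTTb$, $\beta(ve'w_2)>0$ and $\alpha(w_1ev)>0$.

The longest legal prefix $s'$ of $ve'w_2$ is a proper prefix of $ve'$. If $v=s'r$, then $\beta(ve'w_2)\le-\|s'\|-|r|\le-\|v\|$. Otherwise $\|s'\|\ge\|v\|$, and again $\beta(ve'w_2)\le-\|v\|$. Symmetrically, $\alpha(w_1ev)\le\|v\|$. So the two numbers cannot both be positive. (END OF PROOF.)

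**Proposition 12** *$J$ is IRS.*

**Proof.** We begin with an observation that will be used again.

*Claim. For every $H$ there is an $m$ such that no word of $J\cup T$ with all prefix weights in $[-H,H]$ has a factor $u^m$ with $u\ne\varepsilon$ and $\|u\|=0$.*

Indeed, in (7) we have $|p|,|q|<2H$, and $e$ is a product of two legal words. So the whole word is a product of at most $4H+4$ legal words. This also holds for the words of $T$. If $m=5(4H+4)$, one of these legal words would contain $u^4$, contrary to (6).

Suppose now that $xt^mz\in J$ for infinitely many $m$, where $t\ne\varepsilon$, and decompose these words as in (7). By the Claim, $\|t\|\ne0$.

Assume that $\|t\|>0$. Then factors of these words whose weights are bounded from above have bounded length. Hence $e$ and $s'$ have bounded length, and so does $q$. It follows that $\beta(s'q)$ is bounded, and therefore so is $\alpha(ps)=\|s\|-|p|$. Since $|ps|\to\infty$, both $|p|$ and $|s|$ tend to infinity.

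By the maximality of $s$, a factor in $TTT$ begins at the last letter of $p$. Its length is bounded. For large $m$ it thus lies in $t^m$ and occurs again $|t|$ letters later, inside $s$. This is impossible, since $s$ is legal.

The case $\|t\|<0$ is symmetric, using $\beta(s'q)\le2\alpha(ps)$. We conclude by Fact 1. (END OF PROOF.)

**Proposition 13** *Every grammar for $J$, and every grammar for $T$, has a useful expansive nonterminal generating a nonempty word.*

**Proof.** Remove the useless nonterminals, and erase those that generate only $\varepsilon$. Suppose that the resulting grammar has $c$ nonterminals, none of them expansive. If $A\Rightarrow^+uAv$ with terminal words $u,v$ of weight $0$, then $uv=\varepsilon$. Otherwise pumping would contradict the above Claim.

Let $t_0=ab$ and $t_{H+1}=at_Ht_Hb$. Consider the word $t_H\in T$, or the word $aat_Ht_Ht_Hbb\in J$. Its length is at least $2^H$, and its prefix weights lie in $[0,H+3]$.

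Take a smallest derivation tree of this word. Mark each inner node with its nonterminal and with the prefix weights at the two ends of its yield. No two nodes on a branch have the same mark, since the part between them would yield $\varepsilon$ and could be removed. So the depth of the tree is at most $c(H+4)^2$.

As no nonterminal is expansive, each production has at most one symbol on its right side that can derive a word containing its left side. Hence, in a derivation tree with root $A$, the nodes whose labels can derive a word containing $A$ form a path. The subtrees hanging from this path do not use $A$. By induction on the number of nonterminals used, the length of the yield is bounded by a polynomial in the depth. This is a contradiction for large $H$. (END OF PROOF.)

**Theorem 14** *The unambiguous context-free language $J$ has no infinite regular subset, and it is neither quasi-rational nor a generator.*

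**Proof.** By Propositions 11, 12 and 13, it suffices to show that no rational transduction maps $J$ onto $T$. Suppose that one does. By Proposition 13, we may apply Fact 2 to the grammar of Proposition 11. The expansive nonterminal provided by Fact 2 must be $T$. So $T\Rightarrow^*v_0Tv_1Tv_2$ and $t\in T$, with paths as listed there. Put

$$u_1=v_0,\quad y_1=v_1tv_2,\qquad u_2=v_0tv_1,\quad y_2=v_2.$$

Then $T\Rightarrow^+u_iTy_i$ for $i=1,2$. Each $u_i$ is read by a loop at $\sigma$, and each $y_i$ by a loop at $\sigma'$. The loop reading $u_2$ has a nonempty output $o$.

Consider the branches leading to the two displayed occurrences of $T$. Suppose that they share $c\ge1$ inner nodes, and then have $r_1$ and $r_2$ further inner nodes. Then $u_i$ is a product of $c+r_i$ factors in $\{a\}\cup aT$, and $y_i$ is a product of $c+r_i$ factors in $\{b\}\cup Tb$. Number the factors from the inside outwards. At the node where the branches separate, we find that factor $r_2+1$ of $u_2$ lies in $aT$ and that factor $r_1+1$ of $y_1$ lies in $Tb$.

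We now close the two contexts in the wrong order, and form

$$y=u_2u_1\,t\,y_2y_1.$$

Counting outwards from the displayed $t$, factor $c+r_1+r_2+1$ lies in $aT$ on the left and in $Tb$ on the right. Take the least index at which this happens. The word strictly inside these two factors belongs to $T$. Therefore $y\in X^g\,aTTTb\,Y^g$ for some $g\ge0$.

For all $m,m'$, the word $xu_2^m\,y\,y_2^{m'}z$ is read by an accepting path of the transducer. With $d=c+r_2\ge1$, this word has the form $w_1ew_2$, where $e\in aTTTb$ and

$$\alpha(w_1)=\alpha(x)+md+g,\qquad\beta(w_2)=\beta(z)+m'd+g.$$

For large $N$ it thus belongs to $J$ both when $(m,m')=(2N,3N)$ and when $(m,m')=(2N+1,3N)$. The two outputs lie in $T$, so they have weight $0$. They differ by one copy of $o$, whence $\|o\|=0$. But they contain $o^4$, which is not legal by (6). This contradiction completes the proof. (END OF PROOF.)

## 6 Conclusion

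Yamakami [8] asked for a p-dense REG-immune context-free language. We have given a deterministic example outside REG/n, and an unambiguous example whose density tends to 1. By Fact 3, the word "unambiguous" in Theorem 10 cannot be replaced by "deterministic". We do not know whether the density of a context-free IRS language can tend to 1 exponentially fast.

Greibach's conjecture holds for very simple languages [6], and by Theorem 14 it fails for unambiguous ones. We have not settled the deterministic case, which lies between the two. We conjecture that every deterministic context-free IRS language is quasi-rational or a generator.

## Appendix

Here we prove Fact 3. Let $L$ be accepted by final state by a deterministic pushdown automaton with state set $Q$ and stack alphabet $\Gamma$. We may assume that it has no infinite sequence of $\varepsilon$-moves, that it never empties its stack, and that each move lengthens the stack by at most one symbol.

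Suppose that some computation ends in a final state with a stack of length $H>|Q||\Gamma|$. For each $1\le i\le H$, consider the last moment at which the stack has length $i$. Two of these moments have the same state and the same top symbol. After either moment, the computation never looks beneath that symbol. So the part between them, which reads some word $t$, can be repeated any number of times. We have $t\ne\varepsilon$, since there is no infinite sequence of $\varepsilon$-moves. Thus $xt^*z\subseteq L$ for some $x,z$, contrary to the IRS condition.

Hence only finitely many reachable configurations, say $c$, have a final state. If some word had more than $c$ prefixes in $L$, then by determinism two of them, $x$ and $xt$ with $t\ne\varepsilon$, would lead to the same accepting configuration along one computation. This would give $xt^*\subseteq L$. So every infinite word has at most $c$ prefixes in $L$. For a uniformly random infinite word, the expected number of such prefixes is $\sum_n d_n(L)$, which is therefore at most $c$.
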